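\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\pisupp}{\pi\text{-}\operatorname{supp}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
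\newcommand{\sfK}{\mathsf K}
\newcommand{\sfD}{\mathsf D}
\newcommand{\bi}{\mathbf i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbG}{\mathbb G}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcH}{\mathcal H}

\title[Stratification along arcs]{Stratification along arcs for module categories of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Support decides whether one representation of a finite group scheme can be built out of another. We determine the number of steps required, up to a factor depending only on the group scheme, in terms of orders of vanishing along $\pi$-points defined over valuation rings. The module being built is arbitrary, and the one it is built from is any direct sum of finite dimensional modules. This last hypothesis can be dropped if and only if the cohomology ring has Krull dimension at most two. The corresponding formula for exponents of tensor nilpotence holds for all modules, in every dimension.
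\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$. Benson, Iyengar, Krause, and Pevtsova \cite{BIKP} proved that a $G$-module $M$ can be built out of a $G$-module $N$, by means of sums, summands, syzygies, extensions, and tensor products, precisely when $\pisupp_G(M)\subseteq\pisupp_G(N)$. Their theorem does not say how long the construction is, or whether finitely many extensions suffice. These questions are the subject of this paper. Modules may be infinite dimensional throughout. We take $k$ to be algebraically closed; for other fields see Remark~\ref{re:fields}.

Write $\level_N(M)$ for the least $n$ such that, in the stable category $\StMod G$, the module $M$ is a summand of an $n$-fold extension of modules of the form $N\otimes_kX$. Here $n$ counts the factors, and the level is $\infty$ if there is no such $n$. Supports do not determine this number. To recover it we let the $\pi$-points move.

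Let $V$ be the valuation ring of an algebraically closed field $K\supseteq k$ with a real valuation $v$. A \emph{$\pi$-arc} is a flat map $\alpha\colon V[t]/(t^p)\to VG$ that factors through a unipotent abelian group scheme; see Definition~\ref{de:arc}. The \emph{order} of $M$ along $\alpha$, denoted $\ord_\alpha(M)$, is the infimum of $v(b)$ over those $b\in V$ that annihilate the homology of the periodic complex
\[
\cdots\longrightarrow M\otimes_kK/V\xrightarrow{\ \alpha(t)\ }M\otimes_kK/V
\xrightarrow{\ \alpha(t)^{p-1}\ }M\otimes_kK/V\longrightarrow\cdots.
\]
When $M$ is finite dimensional, the order is $\infty$ if the generic fibre of $\alpha$ lies in $\pisupp_G(M)$. Otherwise it is the largest valuation of a non-zero elementary divisor of $\alpha(t)$ or $\alpha(t)^{p-1}$ on $V\otimes_kM$. Along a constant arc, the order of any module is $\infty$ or $0$, according as the underlying $\pi$-point is in the support or not. Set
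\[
\lambda_N(M):=\inf\{n\in\bbZ_{\ge0}\mid \ord_\alpha(M)\le n\ord_\alpha(N)\text{ for every $\pi$-arc }\alpha\},
\]
with the convention $0\cdot\infty=0$.

\begin{theorem*}[Theorems~\ref{th:level} and \ref{th:counter}]
There is a constant $c$, depending only on $G$, such that
\[
c^{-1}\lambda_N(M)\le\level_N(M)\le c\,\lambda_N(M)
\]
for every $G$-module $M$ and every direct sum $N$ of finite dimensional $G$-modules. Such inequalities hold for all pairs of $G$-modules if and only if $H^*(G,k)$ has Krull dimension at most two.
\end{theorem*}

This is deduced from a result that needs no hypothesis on $G$, $M$, or $N$. Let $\nu_N(M)$ be the least $n$ such that any composite of $n$ maps in $\StMod G$, each annihilated by $-\otimes_kN$, is annihilated by $-\otimes_kM$. Equivalently, it is the number of steps needed to build all modules $\Hom_k(M,X)$ out of modules of the form $\Hom_k(N,X')$.

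\begin{theorem*}[Theorem~\ref{th:nu}]
There is a constant $c$, depending only on $G$, such that for all $G$-modules $M$ and $N$ one has
\[
c^{-1}\lambda_N(M)\le\nu_N(M)\le c\,\lambda_N(M).
\]
\end{theorem*}

Even when arcs do not compute the level, commutative algebra does.

\begin{theorem*}[Theorem~\ref{th:transfer}]
There is a graded polynomial ring $P$, an exact functor $F\colon\StMod G\to\sfD(P)$, and a constant $c$, such that for all $G$-modules $M$ and $N$ one has
\[
c^{-1}\level_{FN}(FM)\le\level_N(M)\le c\,\level_{FN}(FM).
\]
Moreover, $M$ is built out of $N$ if and only if $FM$ is built out of $FN$.
\end{theorem*}

The stratification theorem of \cite{BIKP} is a consequence, now with bounds that are uniform in the module and in the prime; see Corollary~\ref{co:minimal}. The constants in these statements are not made explicit. They come from one application of the classification of thick tensor ideals of \emph{finite dimensional} modules over $G\times G$, which we quote from \cite{BIKP}.

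\subsection*{A brief history}
For finite groups, thick tensor ideals were classified by Benson, Carlson, and Rickard \cite{BCR}, and localising ones by Benson, Iyengar, and Krause \cite{BIK11}. The treatment of finite group schemes in \cite{BIKP} rests on the $\pi$-points of Friedlander and Pevtsova \cite{FP}. It has since been extended to noetherian base rings \cite{BBIKP}, and Lau \cite{Lau} has classified thick tensor ideals over finite flat affine groupoids. All these results concern the possibility of building, and not its length.

Levels were introduced and studied in \cite{BvdB,Ro,ABIM}, and their relation to ghost maps in \cite{Ch}. Bounds are known for building out of the trivial module \cite{CCM}, for Koszul objects \cite{LS}, and for generators over isolated hypersurface singularities \cite{BFK}. Levels and tensor nilpotence of perfect complexes are compared in \cite{AIN}. The model for $\lambda_N(M)$ is the \L ojasiewicz exponent of a pair of ideals, which Lejeune-Jalabert and Teissier \cite{LT} computed by means of arcs. From that point of view the upper bounds above are theorems of Brian\c con--Skoda type.

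\subsection*{Structure of the proof}
Section~\ref{se:transfer} constructs $F$ from a resolution of the diagonal, a device going back to Beilinson and used to bound levels in \cite{Ro}. Section~\ref{se:nilpotence} proves a nilpotence theorem over $P$, with an explicit exponent. It uses the splitting of a regular ring off the cohomology of its blow-ups. Such splittings were applied to the Brian\c con--Skoda theorem for ideals by Ma, McDonald, R.G., and Schwede \cite{MMRS}; see also \cite{BDS}.

Section~\ref{se:arcs} compares $\pi$-arcs with arcs in $\Spec P$, using the one-parameter subgroups of Suslin, Friedlander, and Bendel. The formula for $\nu_N(M)$ follows in Section~\ref{se:nu}.

\subsection*{Applications}
The formula for levels is obtained in Section~\ref{se:levels}. For Koszul objects it reduces to a \L ojasiewicz exponent on $\Proj H^*(G,k)$, and Example~\ref{ex:lines} evaluates it for line arrangements. Section~\ref{se:counter} shows that the formula fails for suitable $M$ and $N$ whenever the Krull dimension is at least three.

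\part{Recollections}

\section{Levels and nilpotence}
\label{se:recollections}

In this section we fix notation and record formal properties of the invariants. A \emph{constant} is a positive integer depending only on $G$ and on choices made once and for all. We write $a\lesssim b$ if $a\le cb$ for a constant $c$, and $a\asymp b$ if also $b\lesssim a$. The Koszul complex of a sequence $\boldsymbol a$ on $X$ is denoted $\kos X{\boldsymbol a}$.

We often use the \emph{ghost lemma}: if two composable maps of exact triangles, or of three term exact sequences, vanish on the outer terms, then their composite vanishes on the middle term.

\subsection*{The two invariants}
The definitions of $\level_N(M)$ and $\nu_N(M)$ make sense in any closed tensor triangulated category with direct sums. Both vanish precisely when $M=0$. As a function of $M$, the level is subadditive on triangles, takes direct sums to suprema, and does not increase under tensor products. One has $\level_N(M)\le\level_N(L)\level_L(M)$ when both factors are finite.

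\begin{lemma}
\label{le:formal}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item $\nu_N(M)\le\level_N(M)$.
\item Equality holds if $N$ is a direct sum of dualisable objects.
\item $\nu_N(M)\le n$ if and only if each function object $\hom(M,X)$ is a summand of an $n$-fold extension of objects of the form $\hom(N,X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the ghost lemma by induction on the level.

(2) Let $N=\bigoplus N_i$ with each $N_i$ dualisable, and complete evaluation to a triangle
\[
\bigoplus N_i^\vee\otimes N_i\longrightarrow\mathbf 1\xrightarrow{\ \phi\ }J\longrightarrow.
\]
The first map is split surjective after tensoring with any $N_i$, so $\phi\otimes N=0$. The map $\phi^{\otimes n}$ is the composite of the $n$ maps $J^{\otimes j}\otimes\phi$, and its fibre has level at most $n$. For $n=\nu_N(M)$ we get $\phi^{\otimes n}\otimes M=0$. Thus $M$ is a summand of the tensor product of that fibre with $M$.

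(3) By adjunction, $f\otimes N=0$ if and only if $\Hom(f,\hom(N,X'))=0$ for all $X'$. So the condition is sufficient, by the ghost lemma. Conversely, put $W_0=\hom(M,X)$ and let $W_{i+1}\to W_i$ be the fibre of the unit $W_i\to\hom(N,W_i\otimes N)$. These maps are annihilated by $N$. If $\nu_N(M)\le n$, then $W_n\to W_0$ is annihilated by $M$, and hence is zero by adjunction. So $W_0$ is a summand of its cone.
\end{proof}

\subsection*{Complexes of injectives}
Let $\sfK$ be the homotopy category of complexes of injective $G$-modules. It is tensor triangulated, with unit an injective resolution $\bi$ of $k$. Tate resolutions identify $\StMod G$ with the tensor ideal of acyclic complexes; see \cite[\S10]{BIKP}. We make this identification. Tensoring with the Tate resolution of $k$ retracts $\sfK$ onto $\StMod G$, so both invariants can be computed in either category.

Let $S$ be the direct sum of the simple $G$-modules, let $\ell$ be the Loewy length of $kG$, and set
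\[
h(X):=H((S\otimes X)^G)\cong\Hom^*_{\sfK}(\bi\otimes S,X).
\]
The radical filtration of a complex of $G$-modules has length at most $\ell$, and its factors are homotopy equivalent to sums of shifts of simple modules. Since $X\cong\bi\otimes X$ in $\sfK$, the ghost lemma gives:
\begin{equation}
\label{eq:ghostK}
\text{a composite of $\ell$ maps in $\sfK$, each annihilated by $h$, is zero.}
\end{equation}

\subsection*{Polynomial rings}
Let $P=k[\zeta_1,\dots,\zeta_m]$, with $\zeta_i$ of degree $2d_i>0$, and let $\sfD(P)$ be the derived category of dg $P$-modules. Its objects are tacitly replaced by semifree resolutions when tensor products are taken. As $P$ has global dimension $m$, every object is a summand of an $(m+1)$-fold extension of sums of shifts of $P$. Consequently:
\begin{equation}
\label{eq:ghostP}
\text{a composite of $m+1$ maps in $\sfD(P)$, each zero on homology, is zero.}
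\end{equation}
We also need the graded Hopkins--Neeman theorem: two dg $P$-modules whose homology modules are finitely generated and have the same support generate the same thick subcategory. See \cite[\S5]{BIK11} and \cite{CI}.

\part{Passage to a polynomial ring}

\section{Uniform stratification}
\label{se:transfer}

In this section we transport levels from $\sfK$ to $\sfD(P)$. The ring $H^*(G,k)$ is finitely generated, and the cohomology of a finite dimensional module is finite over it \cite{FS}. Fix homogeneous generators $\zeta_1,\dots,\zeta_m$ of its even part, of positive degree. Let $P$ be the polynomial ring on these symbols, and let $I$ be the kernel of $P\to H^*(G,k)$.

We take for $\bi$ the tensor product of $m$ injective resolutions of $k$, and let $\zeta_j$ act on the $j$th factor by a chain map that represents it. These actions commute, so $\bi$ is a dg $P$-module. Define
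\begin{align*}
F&\colon\sfK\longrightarrow\sfD(P), & FX&:=(\bi\otimes S\otimes X)^G,\\
E&\colon\sfD(P)\longrightarrow\sfK, & EY&:=\bi\otimes_PY.
\end{align*}
Both functors are exact and preserve direct sums. The homology of $FX$ is $h(X)$, which is annihilated by $I$. A semifree module is free as a graded module, so there is a natural isomorphism
\begin{equation}
\label{eq:projection}
h(X\otimes EY)\cong H(FX\otimes_PY).
\end{equation}

\begin{proposition}
\label{pr:diagonal}
For all $X$ in $\sfK$ one has $\level_X(EFX)\lesssim1$ and $\level_{EFX}(X)\lesssim1$.
\end{proposition}

\begin{proof}
Let $\Delta_*$ denote induction from the diagonal subgroup of $G\times G$, and set
\[
D:=\kos{(\bi\boxtimes\bi)}{(\zeta_j\otimes1-1\otimes\zeta_j)_{j=1}^m}.
\]
The complexes $D$ and $\Delta_*\bi$ are injective resolutions of objects in the bounded derived category of finite dimensional $(G\times G)$-modules. We claim that both have as support the closed set defined by the kernel of the multiplication map
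\[
\mu\colon H^*(G,k)\otimes H^*(G,k)\longrightarrow H^*(G,k).
\]
For $D$ this holds because the $\zeta_j\otimes1-1\otimes\zeta_j$ generate the kernel up to radical. The cohomology of $(S\boxtimes S)\otimes\Delta_*\bi$ is $H^*(G,S\otimes S)$, with action through $\mu$, and it has $H^*(G,k)$ as a summand. This proves the claim. By \cite[Corollary~10.6]{BIKP}, objects with equal supports generate the same thick tensor ideal. Since $S\boxtimes S$ is the sum of the simple $(G\times G)$-modules, we obtain
\begin{equation}
\label{eq:thick}
D\in\operatorname{thick}(\Delta_*(\bi\otimes S\otimes S))
\quad\text{and}\quad
\Delta_*\bi\in\operatorname{thick}(D\otimes(S\boxtimes S)).
\end{equation}

For a complex $W$ of injective $(G\times G)$-modules, put
\[
\Phi_W(X):=(W\otimes(k\boxtimes X))^{1\times G}.
\]
This lies in $\sfK$ and is an exact functor of $W$. The composite of $\Delta_*$ with $(-)^{1\times G}$ is right adjoint to the identity. So the tensor identity gives $\Phi_{\Delta_*W'}(X)\cong W'\otimes X$. Next, the Koszul complex of the elements $\zeta_j\otimes1-1\otimes\zeta_j$ on $P\otimes_kFX$ is a semifree resolution of $FX$. Hence
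\[
\Phi_D(S\otimes X)\cong EFX\quad\text{and}\quad
\Phi_{D\otimes(S\boxtimes S)}(X)\cong S\otimes EFX.
\]
Now apply $W\mapsto\Phi_W(S\otimes X)$ to the first relation in \eqref{eq:thick}, and $W\mapsto\Phi_W(X)$ to the second. The number of triangles used in \eqref{eq:thick} does not depend on $X$.
\end{proof}

\begin{theorem}
\label{th:transfer}
For all $X,X'$ in $\sfK$ one has $\level_{X'}(X)\asymp\level_{FX'}(FX)$. Moreover, $X$ is in the localising tensor ideal generated by $X'$ if and only if $FX$ is in the localising subcategory generated by $FX'$.
\end{theorem}

\begin{proof}
For $W$ in $\sfK$, the radical filtration of $S\otimes W$ exhibits $F(X'\otimes W)$ as an $\ell$-fold extension of sums of shifts of summands of $FX'$. Similarly, $E(Y'\otimes_PY'')$ is a summand of an $(m+1)$-fold extension of sums of shifts of $EY'$. Therefore
\[
\level_{FX'}(FX)\le\ell\level_{X'}(X)\quad\text{and}\quad
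\level_{EFX'}(EFX)\le(m+1)\level_{FX'}(FX).
\]
For the same reasons, $F$ and $E$ preserve membership in the localising tensor ideal generated by an object. Every localising subcategory of $\sfD(P)$ is a tensor ideal, so both assertions follow from Proposition~\ref{pr:diagonal}.
\end{proof}

\begin{corollary}
\label{co:minimal}
Let $N$ be any $G$-module and $\fp$ a point in $\pisupp_G(N)$. If $M$ is $\fp$-local and $\fp^nh(M)=0$ for some $n\ge1$, then $\level_N(M)\lesssim n$.
\end{corollary}

\begin{proof}
Let $\fq$ be the preimage of $\fp$ in $P$, with graded residue field $k(\fq)$. As $\pi$-support agrees with cohomological support \cite[Theorem~6.1]{BIKP}, the object $(\kos N\fq)_\fp$ is non-zero; see \cite[\S5]{BIK08}. By \eqref{eq:projection} this implies $FN\otimes_Pk(\fq)\ne0$. That object is a sum of shifts of $k(\fq)$, so $\level_{FN}(k(\fq))=1$.

Choose a homogeneous regular sequence $a_1,\dots,a_r$ generating $\fq P_\fq$, and set $e=(m+1)n$. By \eqref{eq:ghostP}, each $a_i^e$ is zero on $FM$. Hence $FM$ is a summand of $FM\otimes_PP_\fq/(a_1^e,\dots,a_r^e)$. The $\fq$-adic filtration of the second factor has length at most $me+1$. Thus $\level_{FN}(FM)\le me+1$, and Theorem~\ref{th:transfer} applies.
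\end{proof}

The corollary applies to $M=(\kos k\fp)_\fp$, which generates the localising tensor ideal of modules supported at $\fp$. That ideal is therefore minimal, and this is the stratification theorem \cite[Theorems~8.10 and 10.1]{BIKP}.

\section{A nilpotence theorem over polynomial rings}
\label{se:nilpotence}

This section contains the commutative algebra needed later. A \emph{valued field} is an algebraically closed field $K\supseteq k$ with a non-trivial valuation $v\colon K\to\mathbb R\cup\{\infty\}$ that is trivial on $k$. Its valuation ring is $V$, with maximal ideal $\fm$. Recall that torsion-free $V$-modules are flat, and that finitely presented ones are sums of cyclic modules. For a $V$-module $T$ set
\[
\ord T:=\inf\{v(b)\mid b\in V,\ bT=0\}\in[0,\infty].
\]
This is subadditive on extensions. A $V$-linear map is \emph{negligible} if its image has order zero. Equivalently, it is annihilated by the exact functor $\fm\otimes_V-$, as in almost ring theory \cite{GR}. So the ghost lemma holds with ``negligible'' in place of ``zero''.

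For $Y$ in $\sfD(P)$ and an ungraded $P$-module $W$, let $H(Y;W)$ denote the homology of the $\bbZ/2$-graded complex $Y\otimes_PW$. An \emph{arc} is a point $x\in V^m$, regarded as a homomorphism $P\to V$. We write
\[
v(x):=\min_iv(x_i),\qquad Y_x:=Y\otimes_PV,\qquad \ord_x(Y):=\ord H(Y;K/V).
\]

\begin{lemma}
\label{le:lipschitz}
For $0\ne b\in V$ one has
\[
\min\{\ord_x(Y),v(b)\}\le\ord H(Y;V/b)\le\min\{2\ord_x(Y),v(b)\}.
\]
Hence if $x,z\in V^m$ and $\delta=v(x-z)$, then $\min\{\ord_x(Y),\delta\}\le2\min\{\ord_z(Y),\delta\}$.
\end{lemma}

\begin{proof}
Put $T=H(Y;K/V)$. Multiplication by $b$ on $K/V$ gives an exact sequence
\[
0\longrightarrow T/bT\longrightarrow H(Y;V/b)\longrightarrow(0:_Tb)\longrightarrow0.
\]
Since $T$ is torsion and the value group is dense, the last term has order $\min\{\ord T,v(b)\}$. This gives the inequalities. For the last claim, assume $x\ne z$ and take $v(b)=\delta$. Then $x$ and $z$ define the same $P$-module $V/b$.
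\end{proof}

The next lemma is a \L ojasiewicz inequality. Its proof is the usual projection argument; compare \cite{JKS}.

\begin{lemma}
\label{le:lojasiewicz}
There is a constant $e$ with the following property. For each arc $x\in V^m$ there are $z\in V^m$ and $f\in I$ such that $I(z)=0$ and $v(f(x))\le e\,v(x-z)$.
\end{lemma}

\begin{proof}
The ideal $I$ contains a product of primes that contain it. By multiplying the elements $f$ found for these primes and keeping the nearest $z$, we may assume that $I$ is prime. Choose $y_1,\dots,y_j\in P$ giving a Noether normalisation $k[y]\subseteq P/I$, of rank $e$. The set $\Sigma$ of zeros $z\in K^m$ of $I$ with $y(z)=y(x)$ is finite and non-empty. It lies in $V^m$, by integrality.

As $k$ is infinite, there is a $k$-linear form $l$ with $v(l(x-z))=v(x-z)$ for all $z\in\Sigma$. Let $g(y,T)\in k[y][T]$ be the minimal polynomial of $l\in P/I$. It is monic of degree at most $e$. By lying over, each root of $g(y(x),T)$ equals $l(z)$ for some $z\in\Sigma$. So $f=g(y,l)$ is in $I$ and satisfies $v(f(x))\le e\max_{z\in\Sigma}v(x-z)$.
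\end{proof}

\begin{proposition}
\label{pr:descent}
Consider maps $f$ in $\sfD(P)$ such that $H(f;K/V)$ is negligible for every arc. A composite of $2(m+1)^2$ such maps is zero on homology.
\end{proposition}

\begin{proof}
Let $f$ be such a map. Given a homomorphism from $P$ to a field $\kappa$, choose $V\supseteq\kappa$. Then $H(f;K/V)=H(f;\kappa)\otimes_\kappa K/V$, and so $H(f;\kappa)=0$. For any arc one also has $H(f;K/\fm)=\fm\otimes_VH(f;K/V)=0$. The exact sequence
\[
0\longrightarrow V/\fm\longrightarrow K/\fm\longrightarrow K/V\longrightarrow0
\]
shows that a composite of two such maps is zero on $H(-;K/V)$. By faithful flatness, this remains true for rank one valuation rings over $P$ whose fraction field is not algebraically closed.

Let $W\supseteq P$ be a valuation ring of the fraction field of $P$. Its primes form a chain $0=\fq_0\subset\dots\subset\fq_r$ with $r\le m$. In the chain
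\[
W=W_{\fq_r}\subset\dots\subset W_{\fq_0}
\]
the last term is a field. The quotient $W_{\fq_{i-1}}/W_{\fq_i}$ is the fraction field of the rank one valuation ring $W_{\fq_i}/\fq_{i-1}$, modulo that ring. Hence a composite $g$ of $2(m+1)$ of our maps satisfies $H(g;W)=0$ for every $W$.

Now let $X$ run through the blow-ups of $\Spec P$ along non-zero ideals. For $Y$ in $\sfD(P)$, let $\mcH_X$ be the homology sheaf of $Y\otimes_P\mcO_X$. There is a natural spectral sequence
\[
H^j(X,\mcH_X)\Longrightarrow H(Y\otimes_P\mathrm R\Gamma(X,\mcO_X)),\qquad 0\le j\le m,
\]
which can be computed from a finite affine cover. For a proper surjection onto the spectrum of a regular ring, the map from the ring to $\mathrm R\Gamma(X,\mcO_X)$ splits in the derived category \cite[Theorem~1.2]{Bh}. So $H(Y)$ injects into each abutment, and therefore into their colimit.

The inverse limit of the $X$ is the Zariski--Riemann space $\mathfrak X$, whose points are the rings $W$ above. By \cite[Tag~0A37]{Stacks}, the colimit of the groups $H^j(X,\mcH_X)$ is $H^j(\mathfrak X,\mcH)$, where $\mcH$ is the colimit of the inverse images of the $\mcH_X$. The stalk of $\mcH$ at $W$ is $H(Y;W)$, so $g$ induces the zero map of sheaves. Thus $H(Y)$ has a natural filtration of length $m+1$ on whose factors each such $g$ vanishes. A composite of $m+1$ of them is then zero on homology.
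\end{proof}

\begin{lemma}
\label{le:tensor}
Let $U$ and $T$ be $V/b$-modules, with $b\ne0$, and let $a$ divide $b$. If $u\in U$ and $w\in T$ satisfy $au\ne0$ and $(b/a)w\ne0$, then $u\otimes w\ne0$.
\end{lemma}

\begin{proof}
Writing $U$ and $T$ as filtered colimits, we may assume that they are finitely presented. They then embed in free $V/b$-modules. Some coordinate of $u$ has valuation less than $v(b/a)$, and some coordinate of $w$ has valuation less than $v(a)$. The product of these coordinates is non-zero in $V/b$.
\end{proof}

\begin{theorem}
\label{th:nilpotence}
Let $Y$ and $Z$ be objects of $\sfD(P)$, and $n\ge0$ an integer with $\ord_x(Y)\le n\ord_x(Z)$ for every arc $x$. If $g$ is a composite of $8(m+1)^3n$ maps $g_i$ satisfying $H(g_i\otimes_PZ)=0$, then $H(g\otimes_PY)=0$.
\end{theorem}

\begin{proof}
If $n=0$, then Proposition~\ref{pr:descent} applied to the identity gives $Y=0$. Assume $n\ge1$. Call a map $f$ \emph{null} if $f\otimes_PZ=0$ in $\sfD(P)$. By \eqref{eq:ghostP}, a composite of $m+1$ of the $g_i$ is null. In view of Proposition~\ref{pr:descent}, it suffices to fix an arc $x$ and prove that a composite of $4n$ null maps is negligible on $H(-\otimes_PY;K/V)$.

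Put $T=H(Y;K/V)$. For $X$ in $\sfD(P)$ there is a natural K\"unneth sequence
\begin{equation}
\label{eq:kunneth}
0\to H(X_x)\otimes_VT\to H(X\otimes_PY;K/V)\to\Tor^V_1(H(X_x),T)\to0.
\end{equation}
If $\ord_x(Z)=0$, then all its terms have order zero. So assume $\ord_x(Z)>0$.

We claim that $H(f;V/b)$ is negligible when $f\colon X\to X'$ is null and $v(b)<\ord_x(Z)$. The K\"unneth map
\[
H(X';V/b)\otimes_VH(Z;V/b)\longrightarrow H((\kos{X'_x}b)\otimes_VZ_x/bZ_x)
\]
is injective, and $f_x\otimes_VZ_x$ is null-homotopic. So each $u$ in the image of $H(f;V/b)$ satisfies $u\otimes w=0$ for all $w\in H(Z;V/b)$. The latter module has order $v(b)$, by Lemma~\ref{le:lipschitz}. Lemma~\ref{le:tensor} now gives $au=0$ for every $a\in\fm$, as claimed.

Let $f$ be a composite of $2n$ null maps and put $\psi=H(f_x)$. If $v(b)<2n\ord_x(Z)$, then $V/b$ is filtered by $2n$ copies of $V/b^{1/2n}$, and so $H(f;V/b)$ is negligible. By universal coefficients, so are $\psi\otimes_VV/b$ and $\Tor_1^V(\psi,V/b)$.

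Each finitely generated submodule of $T$ is annihilated by such an element $b$. If $\ord_x(Z)$ is finite this follows from the hypothesis, and otherwise it holds because $T$ is torsion. Thus $T$ is obtained from these modules $V/b$ by finite sums and filtered colimits. It follows that $\psi\otimes_VT$ and $\Tor_1^V(\psi,T)$ are negligible. The ghost lemma applied to \eqref{eq:kunneth} completes the proof.
\end{proof}

\part{Orders along $\pi$-arcs}

\section{$\pi$-arcs and cohomology}
\label{se:arcs}

In this section we show that $F$ and $E$ preserve orders up to a constant factor, and that there are enough $\pi$-arcs.

\begin{definition}
\label{de:arc}
Let $V$ be the valuation ring of a valued field. A \emph{$\pi$-arc} of $G$ is a flat map of $V$-algebras $\alpha\colon V[t]/(t^p)\to VG$ that factors through the map $VU\to VG$ induced by a homomorphism $U_V\to G_V$, where $U$ is a finite unipotent abelian group scheme over $k$.
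\end{definition}

The even part of $\Ext^*_{V[t]/(t^p)}(V,V)$ is $V[u]$, where $u$ is the periodicity class in degree two. So $\zeta_i$ restricts along $\alpha$ to $z_iu^{d_i}$ for some $z_i\in V$. This defines an arc $z(\alpha)=(z_1,\dots,z_m)$ on which $I$ vanishes. The special fibre of $\alpha$ is a $\pi$-point, so $v(z(\alpha))=0$.

For a complex $X$ of $G$-modules, form the double complex with all columns equal to $V\otimes_kX$ and with horizontal maps alternately $\alpha(t)$ and $\alpha(t)^{p-1}$. Its direct sum totalisation is $2$-periodic. We regard it as a $\bbZ/2$-graded complex $C_\alpha(X)$ of free $V$-modules, and set
\[
\ord_\alpha(X):=\ord H(C_\alpha(X)\otimes_VK/V).
\]
The complex $C_\alpha(X)$ is acyclic if $X$ is bounded and acyclic. By flatness of $\alpha$, it is also acyclic if $X$ is a bounded complex of projectives. Taking unions extends this to bounded below acyclic complexes and to bounded above complexes of projectives. An acyclic complex of flat $V$-modules stays acyclic after tensoring with $K/V$. So a module and its Tate resolution have the same order, which is the one defined in the introduction.

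\begin{lemma}
\label{le:order-level}
If $\level_{X'}(X)\le n$ in $\sfK$, then $\ord_\alpha(X)\lesssim n\ord_\alpha(X')$.
\end{lemma}

\begin{proof}
Order is subadditive on triangles and takes sums to suprema. So it is enough to bound $\ord_\alpha(X'\otimes W)$ for a complex $W$. The radical filtration reduces this to $W=S$, at the cost of a factor $\ell$. Filter $V\otimes_kS$ by the annihilators of the powers of the augmentation ideal of $VU$. There are at most $\dim_kS$ non-zero factors, and they are free over $V$ with trivial action of $U_V$. Hence $\ord_\alpha(X'\otimes S)\le(\dim_kS)\ord_\alpha(X')$.
\end{proof}

\begin{proposition}
\label{pr:compare}
For all $\pi$-arcs $\alpha$, all $Y$ in $\sfD(P)$, and all $X$ in $\sfK$, one has
\[
\ord_\alpha(EY)\asymp\ord_{z(\alpha)}(Y)\quad\text{and}\quad
\ord_\alpha(X)\asymp\ord_{z(\alpha)}(FX).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{pr:diagonal} and Lemma~\ref{le:order-level} give $\ord_\alpha(X)\asymp\ord_\alpha(EFX)$. So the first statement implies the second.

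Put $z=z(\alpha)$ and $w_i=\zeta_i-z_i\in V\otimes_kP$. The complex $C_\alpha(\bi)$ is a $\bbZ/2$-graded complex over $V\otimes_kP$. Its homology is the Tate cohomology of $V[t]/(t^p)$ with coefficients in $V$. This is one copy of $V$ in each parity, with $\zeta_i$ acting as $z_i$. It has a finite free resolution, given by the Koszul complex on $\boldsymbol w$. So there is a quasi-isomorphism $C\to C_\alpha(\bi)$ with $C$ free of finite rank over $V\otimes_kP$. Since $C_\alpha(EY)\cong C_\alpha(\bi)\otimes_PY$, we obtain
\[
\ord_\alpha(EY)=\ord H(D),\quad\text{where }D:=(C\otimes_PY)\otimes_VK/V.
\]

When $Y=P$, each $w_i$ annihilates $H(D)$. So $w_i^{m+1}$ annihilates $H(D)$ for every $Y$. In general, if $w^e$ annihilates the homology of a complex $D'$, then
\[
e^{-1}\ord H(D')\le\ord H(\kos{D'}w)\le2\ord H(D').
\]
For the left inequality, note that if $b$ annihilates $H(\kos{D'}w)$, then $bH(D')\subseteq wH(D')$. Apply this to $w_1,\dots,w_m$ in turn; the exponent $e$ at most doubles at each step. This gives $\ord H(D)\asymp\ord H(\kos D{\boldsymbol w})$.

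The sequence $\boldsymbol w$ is regular on the terms of $D$. Hence $\kos D{\boldsymbol w}$ is quasi-isomorphic to $B\otimes_VY_z\otimes_VK/V$, where $B=C/\boldsymbol wC$ is a finite free complex over $V$. The homology of $C\otimes_VK$ is non-zero and annihilated by $\boldsymbol w$, so $B\otimes_VK$ is not acyclic. Thus the finitely presented module $H(B)$ has $V$ as a summand. The K\"unneth sequence now yields
\[
\ord_z(Y)\le\ord H(\kos D{\boldsymbol w})\le2\ord_z(Y).\qedhere
\]
\end{proof}

\begin{proposition}
\label{pr:lift}
Each arc $z\in V^m$ with $I(z)=0$ and $v(z)=0$ equals $z(\alpha)$ for some $\pi$-arc $\alpha$.
\end{proposition}

\begin{proof}
Write $G=G^\circ\rtimes\pi_0(G)$. The space $\Proj H^*(G,k)$ is covered by the images of the corresponding spaces for the subgroups $(G^\circ)^{\mcE}\times\mcE$, where $\mcE\le\pi_0(G)$ is an elementary abelian $p$-group \cite[3.6 and 4.12]{FP}. The restriction maps on cohomology are finite \cite{FS}. So for some $\mcE$, with $L=(G^\circ)^{\mcE}$, the homomorphism $z\colon P\to K$ factors through $H^{\mathrm{ev}}(L\times\mcE,k)$.

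Choose $r\ge1$ at least the height of $L$, and a basis $g_1,\dots,g_s$ of $\mcE$. Write
\[
k\bbG_{a(r)}=k[u_0,\dots,u_{r-1}]/(u_0^p,\dots,u_{r-1}^p).
\]
Homomorphisms $\bbG_{a(r)}\to L$ are represented by a $k$-algebra $A_0$; let $\phi$ be the universal one. Restriction along $t\mapsto\phi(u_{r-1})$, followed by $u\mapsto1$, defines a map $H^{\mathrm{ev}}(L,k)\to A_0$. By \cite[\S1]{SFB1} and \cite[Theorem~5.2]{SFB2}, it is an inseparable isogeny: its kernel is nilpotent, and its image contains all $p^r$th powers.

Over $A=A_0[a_1,\dots,a_s]$ consider the map
\begin{equation}
\label{eq:universal}
A[t]/(t^p)\longrightarrow A(L\times\mcE),\qquad
t\longmapsto\phi(u_{r-1})+\sum_ia_i(g_i-1).
\end{equation}
It induces a map $H^{\mathrm{ev}}(L\times\mcE,k)\to A$. This extends the previous one and sends the standard polynomial generators in $H^2(\mcE,k)$ to the $a_i^p$. It is therefore integral, and bijective on $K$-points. So $z$ extends to a homomorphism $A\to K$. This takes values in $V$, because $A$ is integral over $P$. Specialising \eqref{eq:universal} gives a map $\alpha\colon V[t]/(t^p)\to VG$ that induces $z$ and factors through $U=\bbG_{a(r)}\times\mcE$.

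It remains to check flatness. By Nakayama's lemma, this can be done over the field $V/\fm$. There $t$ has non-zero image, as $v(z)=0$. So either $\phi$ is non-trivial or some $a_i$ is non-zero. The image of $\phi$ is $\bbG_{a(r)}/\bbG_{a(j)}$ for some $j$, with group algebra the truncated polynomial ring on $u_j,\dots,u_{r-1}$. Thus the image of $t$ has a non-zero linear part in the group algebra of the quasi-elementary subgroup $\operatorname{Im}(\phi)\times\mcE$. Such a map is flat; see \cite[Example~1.6]{BIKP}.
\end{proof}

\section{The exponent of nilpotence}
\label{se:nu}

We can now prove the formula for $\nu_N(M)$. The first step is to pass from $\pi$-arcs to all arcs in $\Spec P$.

\begin{lemma}
\label{le:all-arcs}
Let $M$ and $N$ be objects of $\StMod G$ with $n=\lambda_N(M)$ finite. Then $\ord_x(FM)\lesssim n\ord_x(FN)$ for every arc $x$.
\end{lemma}

\begin{proof}
Put $Y=FM$ and $Z=FN$. If $I(x)=0$ and $v(x)=0$, the claim follows from Propositions~\ref{pr:compare} and \ref{pr:lift}.

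The complex $\kos\bi{\boldsymbol\zeta}$ is supported at the irrelevant ideal, so it is homotopy equivalent to a bounded complex of projectives. Its tensor product with the acyclic complex $M$ is therefore zero in $\sfK$. By \eqref{eq:projection},
\begin{equation}
\label{eq:irrelevant}
\kos Y{\boldsymbol\zeta}=0.
\end{equation}
So the Koszul complex of $x_1,\dots,x_m$ on $Y_x\otimes_VK/V$ is acyclic. If $v(x)>0$, then each $x_i$ acts locally nilpotently on $K/V$, and it follows that $H(Y;K/V)=0$. This proves the claim, with a constant $c$, for all arcs on which $I$ vanishes.

For any other arc $x$, take $z$, $f$, and $e$ as in Lemma~\ref{le:lojasiewicz}. Put $\delta=v(x-z)$ and $e'=(m+1)e$. By \eqref{eq:ghostP}, the ideal $I^{m+1}$ annihilates $H(Y;K/V)$, so $\ord_x(Y)\le e'\delta$. Using Lemma~\ref{le:lipschitz} twice, we get
\begin{align*}
\ord_x(Y)&\le e'\min\{\ord_x(Y),\delta\}\le2e'\min\{\ord_z(Y),\delta\}\\
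&\le2e'cn\min\{\ord_z(Z),\delta\}\le4e'cn\ord_x(Z).\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{th:nu}
For all $G$-modules $M$ and $N$ one has $\nu_N(M)\asymp\lambda_N(M)$.
\end{theorem}

\begin{proof}
Suppose first that $n=\nu_N(M)$ is finite. We may assume $n\ge1$. Let $\alpha$ be a $\pi$-arc and $z=z(\alpha)$. Make $(K/V)[u^{\pm1}]$ a graded $P$-module, with $\zeta_i$ acting as $z_iu^{d_i}$, and let $L$ be its image under $E$. Then $V$ acts on $L$. By \eqref{eq:projection}, the $V$-module $h(X\otimes L)$ has the same annihilator as $H(FX;K/V)$, for each $X$ in $\sfK$.

If $b\in V$ annihilates $h(N\otimes L)$, then $b^\ell$ is zero on $N\otimes L$, by \eqref{eq:ghostK}. Hence $b^{\ell n}$ is zero on $M\otimes L$. Therefore $\ord_z(FM)\le\ell n\ord_z(FN)$, and Proposition~\ref{pr:compare} gives $\lambda_N(M)\lesssim n$.

Suppose now that $n=\lambda_N(M)$ is finite. By Lemma~\ref{le:all-arcs}, Theorem~\ref{th:nilpotence} applies to $FM$ and $FN$, with $n$ replaced by $cn$ for a constant $c$. If $n=0$, it gives $FM=0$, and then $M=0$ by Proposition~\ref{pr:diagonal}. Otherwise, start with a composable sequence of maps annihilated by $N$, and group it into blocks four times.
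\begin{enumerate}[\quad\rm(1)]
\item A composite $f$ of a constant number of the maps has $f\otimes EFN=0$, by Proposition~\ref{pr:diagonal} and Lemma~\ref{le:formal}(1). So $H(Ff\otimes_PFN)=0$, by \eqref{eq:projection}.
\item A composite $g$ of $8(m+1)^3cn$ such maps $f$ has $H(Fg\otimes_PFM)=0$, by Theorem~\ref{th:nilpotence}. That is, $h(g\otimes EFM)=0$.
\item A composite of $\ell$ such maps $g$ is annihilated by $EFM$, by \eqref{eq:ghostK}.
\item A composite of a constant number of the maps from (3) is annihilated by $M$, again by Proposition~\ref{pr:diagonal} and Lemma~\ref{le:formal}(1).
\end{enumerate}
Thus $\nu_N(M)\lesssim n$.
\end{proof}

\part{Applications}

\section{The number of steps}
\label{se:levels}

We return to levels. The next result gives the cases in which they are computed by arcs.

\begin{theorem}
\label{th:level}
For all $G$-modules $M$ and $N$ one has $\lambda_N(M)\lesssim\level_N(M)$. One has $\level_N(M)\asymp\lambda_N(M)$ under either of the following conditions.
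\begin{enumerate}[\quad\rm(1)]
\item $N$ is a direct sum of finite dimensional modules.
\item $H^*(G,k)$ has Krull dimension at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion and case (1) follow from Theorem~\ref{th:nu} and Lemma~\ref{le:formal}.

For (2), we may assume that $M\ne0$ in $\StMod G$ and that $\lambda_N(M)$ is finite. Put $Y=FM$ and $Z=FN$. By Lemma~\ref{le:all-arcs}, there is an integer $n$ with $1\le n\lesssim\lambda_N(M)$ such that $\ord_x(Y)\le n\ord_x(Z)$ for all arcs $x$. By Theorem~\ref{th:transfer}, it suffices to show $\level_Z(Y)\lesssim n$.

Let $\boldsymbol a$ be a finite homogeneous generating set of $I^{m+1}$. By \eqref{eq:ghostP}, a shift of $Y$ is a summand of $Y\otimes_P\kos P{\boldsymbol a}$. By the Hopkins--Neeman theorem, $\kos P{\boldsymbol a}$ is in the thick subcategory generated by the normalisations $R$ of the rings $P/\fq$, for $\fq$ minimal over $I$. So it is enough to bound the level of each $Y\otimes_PR$.

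The ring $R$ is a normal graded domain of dimension at most two. Let $Q$ be its graded field of fractions. There is an exact sequence
\[
0\longrightarrow R\longrightarrow Q\longrightarrow\bigoplus_OQ/O,
\]
where $O$ runs through the graded localisations of $R$ at its relevant homogeneous primes of height one. The cokernel of the last map is supported at the irrelevant ideal, so its tensor product with $Y$ is zero, by \eqref{eq:irrelevant}. It remains to bound the levels of $Y\otimes_PQ$ and of each $Y\otimes_PQ/O$.

Choose $V\supseteq Q$. Along the resulting arc, the order of any $X$ in $\sfD(P)$ is $\infty$ if $X\otimes_PQ\ne0$, and is zero otherwise. So $Y\otimes_PQ\ne0$ implies $Z\otimes_PQ\ne0$. Both objects are sums of shifts of $Q$, and hence $\level_Z(Y\otimes_PQ)\le1$.

Each $O$ is a graded discrete valuation ring; let $s$ be a homogeneous uniformiser. Extend the $s$-adic valuation to an algebraic closure of the fraction field, to get an arc $x$ with $v(s)=1$. The graded extension $O\to V[u^{\pm1}]$ is faithfully flat. So $\ord_x(Y)$ is the least $j$, possibly infinite, such that $s^j$ annihilates $T:=H(Y\otimes_PQ/O)$. The same description applies to $e:=\ord_x(Z)$.

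Since $O$ is graded hereditary, every dg $O$-module is quasi-isomorphic to its homology. Let $j$ be an integer with $1\le j\le e$. Then $H(Z\otimes_PO/s^j)$ is a faithful $O/s^j$-module, by the exact sequence in the proof of Lemma~\ref{le:lipschitz}. So it has a shift of $O/s^j$ as a summand. Graded $O/s^j$-modules are sums of cyclic ones, and hence all have level at most one with respect to $Z$.

If $e$ is finite, then $s^{ne}T=0$ and so $\level_Z(T)\le n$. If $e$ is infinite, then $T$ is the homotopy colimit of the modules $(0:_Ts^j)$ and so $\level_Z(T)\le2$.
\end{proof}

\begin{remark}
\label{re:fields}
Levels do not change under a field extension $k\subseteq k'$. Extension of scalars gives one inequality. Restriction gives the other, because $M$ is a summand of $M_{k'}$ and $N_{k'}\otimes_{k'}X=N\otimes_kX$. The same argument applies to membership in localising tensor ideals. In particular, Theorem~\ref{th:level} holds over any field of positive characteristic, with $\lambda_N(M)$ computed over an algebraic closure.
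\end{remark}

\begin{example}
\label{ex:lines}
For a finite homogeneous sequence $\boldsymbol a$ in $P$, the Koszul object $\kos k{\boldsymbol a}$ is the image of $E(\kos P{\boldsymbol a})$ in $\StMod G$. Proposition~\ref{pr:compare} gives
\[
\ord_\alpha(\kos k{\boldsymbol a})\asymp\min_iv(a_i(z(\alpha))).
\]
So the level of one Koszul object with respect to another is, up to a constant factor, the \L ojasiewicz exponent of the two ideals on $\Proj H^*(G,k)$, rounded up. The constant depends neither on the number nor on the degrees of the generators.

For instance, let $G=(\bbZ/p)^3$. Let $l_1,\dots,l_r$ be linear forms in the polynomial generators of $H^2(G,k)$ that define distinct lines in $\mathbb P^2$. Set
\[
M=\kos k{(l_1\cdots l_r)}\quad\text{and}\quad N=\bigoplus_j\kos k{l_j}.
\]
These modules have the same support. Their orders are comparable to $\sum_jv(l_j(z))$ and $\max_jv(l_j(z))$, respectively. Only the lines through the reduction of $z$ contribute, and for a general arc through a given point they contribute equally. Hence $\level_N(M)$ is comparable to the largest number of the lines that pass through one point.
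\end{example}

\section{Krull dimension at least three}
\label{se:counter}

This section shows that the bound on the dimension in Theorem~\ref{th:level}(2) is sharp for every group scheme. The construction is a branching version of Zariski's non-discrete valuations on a surface. The obstruction it produces resembles the one Stevenson \cite{St} found for absolutely flat rings.

\begin{lemma}
\label{le:cantor}
Let $R$ be a two-dimensional regular local $k$-algebra with residue field $k$. There is a domain $A\supseteq R$ and a non-zero element $y\in R$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $\Omega:=\Spec(A/yA)$ is a Cantor set.
\item For each $A$-module $W$, the kernel of the natural surjection $\Tor^R_*(A,W)\to W$ is annihilated by $y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct noetherian semilocal domains $R=R_0\subset R_1\subset\cdots$ such that the Jacobson radical of $R_i$ is generated by a regular sequence $y_i,y_{i+1}$, with quotient $k^{2^i}$. Start with regular parameters $y_0,y_1$, and fix distinct $a,b\in k^\times$. Given $R_i$, put $w=y_i/y_{i+1}^2$. Then
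\[
R_i[w]=R_i[T]/(y_{i+1}^2T-y_i)\quad\text{and}\quad R_i[w]/(y_{i+1})=k^{2^i}[T].
\]
Set $y_{i+2}=(w-a)(w-b)$, and let $R_{i+1}$ be the semilocalisation of $R_i[w]$ at the maximal ideals containing $(y_{i+1},y_{i+2})$. It has the required properties, and $w$ is a unit in it.

Put $A=\bigcup R_i$ and $y=y_0$. In $A$, the element $y_i$ is a unit multiple of $y_{i+1}^2$. So each $y_i$ is nilpotent modulo $y$, and the reduced quotient of $A/yA$ is the colimit of the rings $k^{2^i}$ along the diagonal maps. This proves (1). It also follows that $y_0y_1\cdots y_n$ divides $y^2$ for every $n$.

By the presentation above, $R_{i+1}\lotimes_{R_i}R_{i+1}$ is concentrated in degree zero, where it is a localisation of $R_{i+1}[T]/(y_{i+1}^2(T-w))$. So the kernel of its multiplication map onto $R_{i+1}$ is a bimodule annihilated by $y_i$. Take derived tensor products over $R_{i+1}$, with $A$ on the left and $W$ on the right. This shows that $y_i$ annihilates the kernel of the $A$-linear map
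\[
\Tor_*^{R_i}(A,W)\longrightarrow\Tor_*^{R_{i+1}}(A,W).
\]
The colimit of these modules is $\Tor^A_*(A,W)=W$, and (2) follows.
\end{proof}

\begin{theorem}
\label{th:counter}
If $H^*(G,k)$ has Krull dimension at least three, then there are $G$-modules $M$ and $N$ with $\lambda_N(M)<\infty$ and $\level_N(M)=\infty$.
\end{theorem}

\begin{proof}
Choose a homogeneous prime $\fq\supseteq I$ with $\dim P/\fq=3$. The graded localisation of $P/\fq$ at a general closed point of $\Proj(P/\fq)$ has the form $R[\theta^{\pm1}]$, with $R$ in degree zero as in Lemma~\ref{le:cantor}. Take $A$, $y$, and $\Omega$ from that lemma, and define graded $P$-modules
\[
Y:=(A[y^{-1}]/A)[\theta^{\pm1}]\quad\text{and}\quad Z:=\bigoplus_{\omega\in\Omega}Y_\omega.
\]
Regard them as dg modules with zero differential, and put $M=EY$ and $N=EZ$. Some $\zeta_i$ is invertible on $Y$ and $Z$, whereas it annihilates $H(\bi)=k$. So $M$ and $N$ are acyclic, that is, they are objects of $\StMod G$.

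For any arc $x$, the $A$-module $H(Y;K/V)=\Tor^P_*(Y,K/V)$ is supported on $\Omega$, and $H(Z;K/V)$ is the direct sum of its localisations. These modules have the same annihilator in $V$, so $\ord_x(Y)=\ord_x(Z)$. By Proposition~\ref{pr:compare}, $\lambda_N(M)$ is finite.

Suppose that $\level_N(M)$ is finite. We first deduce that $\level_Z(Y)$ is finite. The functor $FE$ is given by tensoring with the dg $(P\otimes_kP)$-module $B=(\bi\otimes S\otimes\bi)^G$. Its homology is $H^*(G,S)$, which is finitely generated and has the same support as the bimodule $P/I$. By the Hopkins--Neeman theorem, $B$ and $P/I$ generate the same thick subcategory. Hence $FEZ$ has finite level with respect to $Z$. Also $Y$, being a $P/I$-module, is a summand of $(P/I)\lotimes_PY$, and so has finite level with respect to $FEY$. Theorem~\ref{th:transfer} now gives $\level_Z(Y)<\infty$.

Call an $A$-module \emph{$e$-thin} if, for each of its elements $w$, the element $y^ew$ is non-zero at only countably many points of $\Omega$. This property passes to direct sums and subquotients. An extension $W$ of an $e$-thin module by an $e'$-thin submodule $W'$ is $(e+e')$-thin. Indeed, fix $w\in W$. Outside a countable subset, $\Omega$ is covered by the open sets $\{s\ne0\}$, for those $s\in A$ with $sy^ew\in W'$. Countably many of these sets suffice, and on each of them $y^{e+e'}w$ has countable support.

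Consider the homological functor
\[
\Theta(X):=H(A[\theta^{\pm1}]\lotimes_PX)
\]
from $\sfD(P)$ to $A$-modules. It preserves direct sums. There is a spectral sequence
\[
\Tor^R_i(A,W_j)\Longrightarrow\Theta(Z),\qquad
W_j:=\Tor_j^P(R[\theta^{\pm1}],Z),\quad0\le j\le m.
\]
Each $W_j$ is an $A$-module through $Z$, and is a direct sum of $y$-power torsion $A_\omega$-modules. So its elements have finite support. By Lemma~\ref{le:cantor}(2), the terms $\Tor^R_i(A,W_j)$ are $2$-thin. Hence $\Theta(Z)$ is $2(m+1)$-thin, and $\Theta(Z\lotimes_PX)$ is $2(m+1)^2$-thin for every $X$. As $\level_Z(Y)$ is finite, $\Theta(Y)$ is $e$-thin for some $e$, and so is its quotient $Y$.

However, the element $y^e\cdot y^{-e-1}=y^{-1}$ of $A[y^{-1}]/A$ is non-zero at every point of the uncountable set $\Omega$. This is a contradiction.
\end{proof}

\end{document}
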